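\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sN}{\mathscr N}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
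\newcommand{\br}{{\bar\rho}}
\newcommand{\ANSP}{\mathcal A_{\rm NSP}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dist}{\operatorname{dist}}

\title[Secular instability without symmetry]
{Secular Instability of Rigidly Rotating Viscous Stars\\
without Symmetry Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the growing modes of the free-boundary Navier--Stokes--Poisson
system, linearized at a rigidly rotating star, for arbitrary
three-dimensional perturbations.  Their number is the Morse index of the
augmented energy at fixed mass, angular momentum, and center of mass.
Cheng, Lin, and Wang proved such a formula for axisymmetric perturbations
of axisymmetric stars with connected Lipschitz support.  Here the
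equilibrium density is only assumed continuous and compactly supported, so
triaxial stars, binaries, rings, and surfaces with cusps are included.
Every vacuum exponent $\gamma>1$ is allowed, the viscosity may degenerate
at the surface, and for rotating stars the bulk viscosity may vanish.
We deduce that every configuration with three or more components is
unstable, and so is every axisymmetric star with $T/|W|\ge0.151$.
The turning-point condition implies instability at every rotation rate.
On slowly rotating branches near the first mass maximum it is exact among
all three-dimensional perturbations.
\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$ and velocity $v$ of a barotropic viscous star solve the
Navier--Stokes--Poisson (NSP) system
\[
\left\{
\begin{aligned}
 \partial_t\rho+\nabla\cdot(\rho v)&=0,\\
 \rho(\partial_tv+v\cdot\nabla v)+\nabla P(\rho)
 &=\nabla\cdot\mathbb T(v)-\rho\nabla V_\rho,
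 \qquad V_\rho=-|x|^{-1}*\rho,
\end{aligned}
\right.
\]
in the moving region $\{\rho>0\}\subset\R^3$.  The viscous stress is
$\mathbb T(v)=2\nu_s\dev e(v)+\nu_b(\nabla\cdot v)I$, where $e(v)$ is the
symmetric gradient and $\dev$ denotes the trace-free part.  The surface
moves with the gas, and the density and the traction vanish on it.

Write $x=(x',z)$ and $r=|x'|$, identify $x'$ with $(x',0)$, and let
$h(\rho)=\int_0^\rho P'(s)s^{-1}ds$ be the enthalpy.  By a \emph{rigidly
rotating equilibrium} we mean a velocity $v_\omega=\omega e_z\times x$
together with a nonzero density $0\le\br\in C_c(\R^3)$ such that
\begin{equation}
 h(\br)+V_\br-\tfrac12\omega^2r^2+c_j=0\quad\hbox{in }\Omega_j
 \label{eq:equilibrium}
\end{equation}
for each component $\Omega_j$ of $\Omega=\{\br>0\}$, with constants $c_j$.
Such a pair is stationary in the frame that rotates with angular velocity
$\omega$.  The definition covers the rapidly rotating stars of
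\cite{SW} when the rotation is uniform, and the binaries of \cite{McCann}.
Lemma~\ref{lem:geometry} shows that the number $N$ of components is finite
and that the center of mass may be placed at the origin.

The classical principle of secular stability says that, with viscosity,
such an equilibrium is stable exactly when it minimizes the energy among
nearby states with the same conserved quantities \cite{Jeans}.  Its
best-known instances are not axisymmetric: the bar instability of the
Maclaurin spheroids \cite{Chandrasekhar} and the tidal instability of close
binaries.  We prove the linear form of this principle, with an exact count
of the growing modes, for every rigidly rotating equilibrium.

The closest earlier result is due to Cheng, Lin, and Wang
\cite[Theorem~1.1]{CLW}.  They obtained the count for axisymmetric
perturbations of an axisymmetric star with connected Lipschitz support,
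constant $\nu_s,\nu_b>0$, and a $C^4$ pressure law with vacuum exponent in
$(4/3,2)$.  They left nonaxisymmetric perturbations and the center dynamics
open.  For nonrotating viscous stars see \cite{JT,CLW0}.  The inviscid
counts are in \cite{LZ} without rotation and in \cite{LW} for axisymmetric
perturbations of rotating stars.  For incompressible viscous liquids,
Solonnikov derived stability and instability from the sign of the second
variation, and his stability theorem includes nonsymmetric figures
\cite{Sol1,Sol2}.  Friedman and Schutz \cite{FS} gave canonical-energy
criteria for secular instability.

To state the results, let
$X=L^2(\Omega,h'(\br)dx;\C)$ and $H=L^2(\Omega,\br\,dx;\C^3)$.  Functions in
$X$ are set equal to zero outside $\Omega$.  Put
\[
 X_0=\Big\{\sigma\in X:\int_{\Omega_j}\sigma\,dx=0\ \hbox{for all }j\Big\},
 \qquad
 X_{00}=\Big\{\sigma\in X_0:\int x\,\sigma\,dx=0\Big\}.
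\]
If $\br$ is axisymmetric, we call each component of $\Omega$ a
\emph{block}.  Otherwise $\Omega$ itself is the only block.  Thus there is
a single block except for systems such as a core with coaxial rings, whose
components exert no axial torque on each other to first order.  With
$I_B=\int_Br^2\br\,dx$, define
\begin{equation}
 Q_0[\sigma]=\int h'(\br)|\sigma|^2dx+\int V_\sigma\overline\sigma\,dx,
 \qquad
 Q_J[\sigma]=Q_0[\sigma]+\sum_{{\rm blocks}\ B}\frac{\omega^2}{I_B}
 \Big|\int_Br^2\sigma\,dx\Big|^2 .
 \label{eq:QJ}
\end{equation}
For one block this is the expression used in \cite{CLW}: the second
variation of the augmented energy, minimized over velocities at fixed axial
angular momentum.  We write $n^-$ for the Morse index of a Hermitian form.

Let $\ANSP$ be the linearized generator on the whole space $X\times H$,
constructed in Section~\ref{sec:generator}.  The number of its eigenvalues
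in $\C_+=\{\Ree\lambda>0\}$, with algebraic multiplicity, is denoted by
$N_+(\ANSP)$, and the corresponding spectral subspace by $E^u$.

\begin{hypothesis}\label{hyp}
The pressure satisfies $P\in C^1([0,\infty))$, $P(0)=0$, and $P'>0$ on
$(0,\infty)$, and $P'(s)\asymp s^{\gamma-1}$ as $s\downarrow0$ for some
$\gamma>1$.  The viscosities $\nu_s(\rho)>0$ and $\nu_b(\rho)\ge0$ are
continuous for $\rho>0$ and bounded as $\rho\downarrow0$.  In the
nonrotating case $\omega=0$ we require $\nu_b>0$.
\end{hypothesis}

This hypothesis is in force throughout.

\begin{theorem}\label{thm:index}
For every rigidly rotating equilibrium, the spectrum of $\ANSP$ in $\C_+$
is a finite set of eigenvalues of finite algebraic multiplicity, and
\begin{equation}
 N_+(\ANSP)=n^-\big(Q_J|_{X_{00}}\big)=
 \begin{cases}
 n^-(Q_J|_{X_0})-2,&\omega\ne0,\\
 n^-(Q_J|_{X_0}),&\omega=0.
 \end{cases}
 \label{eq:index}
\end{equation}
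Every element of $E^u$ is symmetric under reflection in the plane $z=0$.
On the complementary spectral subspace, $e^{t\ANSP}$ grows at most
polynomially.
\end{theorem}

The formula of \cite{CLW} is the axisymmetric part of \eqref{eq:index}; see
Corollary~\ref{cor:sectors}.  Read literally in three dimensions, it would
overcount by two for every rotating star.  Horizontal translations make
$Q_J$ negative, but they produce no exponential growth.

The next theorem describes the remaining linear dynamics, including at
degenerate equilibria.  Let $\sY$ consist of the states
$(\sigma,u)\in X_{00}\times H$ with vanishing first variations of the
linear momentum, of the angular momentum vector, and of the axial angular
momentum of each block.  It is written out in \eqref{eq:Y}.

\begin{theorem}\label{thm:dynamics}
There is a closed invariant subspace $E^{cs}$ with $\sY=E^u\oplus E^{cs}$.
It contains an invariant subspace $\sN$ of finite dimension
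$\dim\Ker(Q_J|_{X_{00}})$ such that
\begin{equation}
 \dist\big(e^{t\ANSP}y,\sN\big)\le C\dist(y,\sN),
 \qquad y\in E^{cs},\quad t\ge0.
 \label{eq:bounded}
\end{equation}
If the components of $\Omega$ are Lipschitz and $\nu_s,\nu_b$ have positive
lower bounds, the left side tends to zero as $t\to\infty$.
\end{theorem}

The index formula gives instability criteria that do not involve the
pressure law.  Put
\[
 I=\int r^2\br\,dx,\qquad T=\tfrac12\omega^2I,\qquad
 W=\tfrac12\int\br V_\br\,dx .
\]

\begin{theorem}\label{thm:criteria}
\begin{enumerate}
\item An equilibrium with $N$ components has $N_+(\ANSP)\ge N-2$.  If it is
axisymmetric, then $N_+(\ANSP)\ge2(N-1)$.  Hence a spectrally stable
equilibrium is a single body or a nonaxisymmetric pair of bodies.
\item An axisymmetric equilibrium with $T/|W|\ge0.151$ has growing modes
with azimuthal wave numbers $m=\pm2$.
\end{enumerate}
\end{theorem}

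The first statement is a fluid and spectral counterpart of Moeckel's
theorem that relative equilibria of three or more separate rigid bodies
never minimize the energy \cite{Moeckel}; see also \cite{Scheeres}.  The
second is a rigorous version of the empirical rule that bar instability
sets in near $T/|W|=0.14$ \cite{OB}.  For Maclaurin spheroids the threshold
is about $0.1375$ \cite{Chandrasekhar}.

Finally, consider a branch of connected axisymmetric equilibria with fixed
angular momentum $J=\omega I$.  A \emph{fixed-$J$ tangent} is a real triple
$(f,\dot\omega,\dot c)$, with $f\in X$ axisymmetric, that solves the
differentiated equations
\begin{equation}
 h'(\br)f+V_f-\omega\dot\omega r^2+\dot c=0\ \hbox{ in }\Omega,
 \qquad I\dot\omega+\omega\int r^2f\,dx=0.
 \label{eq:tangent}
\end{equation}
The derivative of the mass is $\dot M=\int f\,dx$.

\begin{theorem}\label{thm:turning}
\begin{enumerate}
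\item If a connected axisymmetric equilibrium has a fixed-$J$ tangent with
$\dot M\ne0$ and $\dot M\dot c\le0$, then $N_+(\ANSP)\ge1$.  No smallness
of $\omega$ is required.
\item Let $\rho_{\mu,\kappa}$, $\mu\in I_\mu$, be the slowly rotating
branch of \cite[Theorem~1.2]{CLW}, with center density $\mu$, angular
momentum $\kappa$, and mass $M_\kappa(\mu)$.  For small $|\kappa|$ it has no
nonaxisymmetric growing mode.  Hence, on the full space $X\times H$,
\[
 N_+(\ANSP)=
 \begin{cases}
 0,&\partial_\mu M_\kappa(\mu)\ge0,\\
 1,&\partial_\mu M_\kappa(\mu)<0.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

By the first statement, if $\dot M$ changes sign along a smooth branch at a
point where $\dot c\ne0$, then the stars on one side have a growing mode.
This is a spectral Newtonian form of the criterion of Friedman, Ipser, and
Sorkin \cite{FIS}.

The proof in \cite{CLW} eliminates the undamped velocities and applies a
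Kelvin--Tait--Chetaev (KTC) theorem to a second-order equation with
coercive damping.  That reduction uses the fact that the rigid rotation
being eliminated does not move the density.  This fails for tilts, and also
for the axial rotation of a triaxial star.  Moreover, under
Hypothesis~\ref{hyp} the damping need not control the stiffness.

We therefore keep the first-order system and write $\ANSP=\cB\cL$, with
$\cB$ dissipative and $\cL$ the energy Hessian.  An abstract theorem gives
the index once a \emph{complete} list of linear conservation laws is known.
Its main tool is the invariant-subspace theorem of Pontryagin, Krein,
Langer, and Azizov \cite{AI}, which has been used for instability indices
before \cite{Shkalikov,LZ2}.

The central step is Proposition~\ref{prop:complete}, which proves that the
known conservation laws are complete for every equilibrium.  An undamped
velocity is a conformal Killing field on each component.  The Coriolis
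force excludes its quadratic part, and Serrin's symmetry theorem is used to
exclude dilations.  Unique continuation then excludes relative rigid
motions of the components, apart from axial rotations of blocks.  The
regularity needed for these arguments comes from Lichtenstein's equatorial
symmetry theorem \cite{Lichtenstein}, which also shows that perturbations
odd in $z$ have nonnegative energy.

All results here concern the linearized equations.  We do not treat the
nonlinear evolution or the inviscid limit, and we construct no new
equilibria.  We do not know whether $0.151$ can be lowered to the Maclaurin
value.

Section~\ref{sec:KTC} contains the abstract theorem, and
Section~\ref{sec:equilibria} the structure of equilibria.  The generator
and its conservation laws are studied in Section~\ref{sec:linear}.
Theorems~\ref{thm:index} and \ref{thm:dynamics} are proved in
Section~\ref{sec:index}, Theorem~\ref{thm:criteria} in
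Section~\ref{sec:criteria}, and Theorem~\ref{thm:turning} in
Section~\ref{sec:turning}.  Two estimates at the vacuum boundary are
deferred to the appendix.

\section{An abstract Kelvin--Tait--Chetaev theorem with degenerate damping}
\label{sec:KTC}

\subsection{The generator and its undamped vectors}

Let $\cB$ generate a contraction semigroup on a complex Hilbert space
$\sH$, and put
\[
 \sZ=\{\ell\in\Dom\cB:\Ree(\cB\ell,\ell)=0\}.
\]
The Hermitian form $-(\cB\ell,\ell')-(\ell,\cB\ell')$ is nonnegative on
$\Dom\cB$, so by Cauchy--Schwarz $\sZ$ is its kernel.  Hence $\sZ$ is a
linear subspace of $\Dom\cB^*$, and
\begin{equation}
 \cB^*=-\cB\quad\hbox{on }\sZ.
 \label{eq:skew}
\end{equation}
The same argument applies to $\cB^*$, which therefore has the same space
$\sZ$.  We assume the following.
\begin{enumerate}
\item[(A1)] $\cL$ is bounded and self-adjoint, and $\cL-I$ is compact with
range in $\sZ$.
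\item[(A2)] $\sK\subset\sZ$ is finite-dimensional and invariant under
$\cL\cB$, and the spectrum of $S=\cL\cB|_\sK$ lies in $i\R$.
\item[(A3)] If $\ell\in\sZ$, $\lambda\in\C$, and
$(\cL\cB-\lambda)\ell\in\sK$, then $\ell\in\sK$.
\end{enumerate}
The elements of $\sK$ represent conservation laws, and (A3) says that none
is missing.  Set
\[
 \cA=\cB\cL,\qquad [y,y']=(\cL y,y'),\qquad \sY=\sK^\perp,\qquad
 \sN=\{y\in\sY:\cL y\in\sK\}.
\]
Thus $\sN$ is the kernel of $[\cdot,\cdot]$ on $\sY$.  It is
finite-dimensional by (A1).

\begin{theorem}\label{thm:KTC}
Under {\rm(A1)--(A3)}, $\cA$ generates a strongly continuous semigroup that
preserves $\sY$ and $\sN$, and $[y,y]$ is nonincreasing along its orbits.
\begin{enumerate}
\item The spectrum of $\cA$ in $\C_+$ is finite.  Its spectral subspace
$E^u$ lies in $\sY$, the form $[\cdot,\cdot]$ is negative definite on it,
and $\dim E^u=n^-(\cL|_\sY)$.  The semigroup is polynomially bounded on the
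complementary spectral subspace.
\item One has $\sY=E^u\oplus E^{cs}$ with $E^{cs}\supset\sN$ closed and
invariant, and $[y,y]\asymp\dist(y,\sN)^2$ on $E^{cs}$.  The generator
induced on $E^{cs}/\sN$ has no eigenvalue in $i\R$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the abstract theorem}

\begin{proof}
\emph{Step 1: the quotient.}
By (A1) and the closed graph theorem, $\cB(\cL-I)$ is bounded.  So $\cA$ is
a bounded perturbation of $\cB$ and generates a semigroup.  By
\eqref{eq:skew} the assumptions also hold with $\cB^*$ in place of $\cB$.
Everything proved for $\cA$ therefore applies to $\cA'=\cB^*\cL$.  On the
respective domains,
\begin{equation}
 \Ree[\cA y,y]=\Ree(\cB\cL y,\cL y)\le0,\qquad [\cA y,y']=[y,\cA'y'].
 \label{eq:dissipative}
\end{equation}
Hence $[y,y]$ is nonincreasing, and $[e^{t\cA}y,y']=[y,e^{t\cA'}y']$.

For $k\in\sK$, \eqref{eq:skew} gives $(\cA y,k)=-(y,Sk)$, so
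$(e^{t\cA}y,k)=(y,e^{-tS}k)$.  Thus $\sY$ is invariant, and the generator
on $\sH/\sY$ has imaginary spectrum.  If $y\in\sN$, then $y\in\Dom\cA$,
$\cA y\in\sY$, and $\cL\cA y=S\cL y\in\sK$.  So $\sN$ is invariant.  If
moreover $\cA y=\lambda y$ with $y\ne0$, then either $\cL y=0$ and
$\lambda=0$, or $\lambda$ is an eigenvalue of $S$.  The spectrum on $\sN$
is therefore imaginary too.

Let $\Pi=\sY/\sN$ and $n=n^-(\cL|_\sY)$.  By (A1) there are an equivalent
Hilbert norm and an orthogonal splitting $\Pi=\Pi_-\oplus\Pi_+$, with
projections $P_\pm$, such that $\dim\Pi_-=n<\infty$ and
$[y,y]=\|P_+y\|^2-\|P_-y\|^2$.  Let $\widehat\cA$ be the generator induced
on $\Pi$.  Its domain is the image of $\sY\cap\Dom\cA$.

\emph{Step 2: every eigenvector is damped.}  We claim that
\begin{equation}
 \widehat\cA\hat y=\lambda\hat y,\quad\hat y\ne0
 \qquad\Longrightarrow\qquad(\Ree\lambda)[\hat y,\hat y]<0.
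 \label{eq:strict}
\end{equation}
Otherwise, let $y$ represent $\hat y$.  By \eqref{eq:dissipative},
$\ell=\cL y$ belongs to $\sZ$.  Also
$(\cL\cB-\lambda)\ell=\cL(\cA-\lambda)y\in\cL\sN\subset\sK$.  Then (A3)
gives $\ell\in\sK$, which means $\hat y=0$.

\emph{Step 3: a negative invariant subspace.}
We use the classical fixed-point argument; compare \cite{AI} and
\cite[Section~5]{LZ2}.  For large $a>0$ put
$U=(a+\widehat\cA)(a-\widehat\cA)^{-1}$.  By \eqref{eq:dissipative},
$[Uy,Uy]\le[y,y]$.  If $Uy=0$ and $y\ne0$, then $y$ is an eigenvector with
eigenvalue $-a$, and $[y,y]>0$ by \eqref{eq:strict}.  So $U$ maps nonzero
nonpositive vectors to nonzero nonpositive vectors.  Consequently, for each
linear contraction $K:\Pi_-\to\Pi_+$, the operator $P_-U(I+K)$ is
invertible on $\Pi_-$, and
\[
 \Phi(K)=P_+U(I+K)\,\big(P_-U(I+K)\big)^{-1}
\]
is again a contraction.  The contractions form a weakly compact convex set,
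and $\Phi$ is weakly continuous because $\dim\Pi_-<\infty$.  The
Schauder--Tychonoff theorem gives a fixed point.  Its graph $F_-$ is a
nonpositive subspace of dimension $n$ that is invariant under $U$, and
hence under $(a-\widehat\cA)^{-1}$.  The resolvent is injective, so it maps
$F_-$ onto itself.  Thus $F_-$ is invariant under $\widehat\cA$.

By \eqref{eq:strict}, every eigenvector in $F_-$ is strictly negative and
has its eigenvalue in $\C_+$.  The vectors $y\in F_-$ with $[y,y]=0$ form a
subspace.  It is invariant under the backward flow in $F_-$, since the form
cannot decrease in that direction.  It contains no eigenvector, so it is
zero.  Hence $F_-$ is negative definite.

\emph{Step 4: the complement.}
Let $F_-'$ be the corresponding subspace for $\cA'$, and let $F_+$ be its
orthogonal complement with respect to $[\cdot,\cdot]$.  Then $F_+$ is
closed, has codimension $n$, and is invariant under $e^{t\widehat\cA}$.
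Since $\Pi$ has no nonpositive subspace of dimension $n+1$, the form is
positive definite on $F_+$.  It is a finite-rank perturbation of the
squared norm, so it is coercive there.  In particular $\Pi=F_-\oplus F_+$.

Let $E^{cs}$ be the preimage of $F_+$ in $\sY$.  The preimage of $F_-$ is
finite-dimensional and splits spectrally as $E^u\oplus\sN$.  Together with
\eqref{eq:strict}, this gives (2).  The finite-dimensional space
$\sH/E^{cs}$ splits into the image of $E^u$ and an invariant subspace with
imaginary spectrum.  Let $\sH^{cs}$ be the preimage of the latter, so that
$\sH=E^u\oplus\sH^{cs}$.  On $\sH^{cs}$ the operator $e^{\cA}$ is block
triangular with respect to $\sN\subset E^{cs}\subset\sH^{cs}$, and the
powers of its three diagonal blocks are polynomially bounded.  Hence the
semigroup is polynomially bounded on $\sH^{cs}$, and $\cA$ has no spectrum
in $\C_+$ there.  This proves (1).
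\end{proof}

\section{Equilibria and the density Hessian}
\label{sec:equilibria}

Put
\[
 \Psi=\tfrac12\omega^2r^2-V_\br,\qquad q=h(\br),\qquad
 w=\frac{\mathbf 1_\Omega}{h'(\br)},\qquad
 \br_j=\mathbf 1_{\Omega_j}\br,\qquad \alpha=\frac1{\gamma-1}.
\]
Then $q=\Psi-c_j$ on $\Omega_j$.  In $\Omega$ we have $\br\in C^1$,
$\nabla\br=w\nabla\Psi$, and $w\asymp q^{\alpha-1}$.  The function $q$ is
continuous, vanishes outside $\Omega$, and has bounded gradient in
$\Omega$, so it is Lipschitz on $\R^3$.  Therefore $\br$ and $\br_j$ are
H\"older continuous, and their potentials belong to $C^2(\R^3)$.

Integrating $\nabla P(\br)=\br\nabla\Psi$ and using
$\int\br\nabla V_\br=0$ gives $\omega^2\int x'\br=0$.  After a translation,
which is vertical if $\omega\ne0$, we may therefore assume $\int x\br=0$.

\subsection{Support geometry}

The first assertion below is Lichtenstein's theorem.  We include a
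moving-plane proof because no boundary regularity is available.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item The density $\br$ is even in $z$ and nonincreasing in $|z|$.  On
bounded subsets of $\{z>0\}$ one has $\partial_zV_\br\asymp z$ and
$\partial_zV_{\br_j}\asymp z$.
\item There is a continuous $Z\ge0$ on $\R^2$ with $\Omega=\{|z|<Z(x')\}$,
and $q\asymp Z^2-z^2$ in $\Omega$.
\item The set $\Omega$ has finitely many components.  If $\omega=0$, then
$\br$ is radial and $\Omega$ is a ball.
\item Suppose $\sigma\in L^1(\Omega)$ vanishes on $\Omega_j$ and $V_\sigma$
equals a polynomial on $\Omega_j$.  Then this polynomial is zero, and
$V_\sigma=0$ outside $\overline\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x^\mu=(x',2\mu-z)$ and $G_\mu(x,y)=|x-y|^{-1}-|x-y^\mu|^{-1}$.  For
$x,y$ in a bounded set above the plane $z=\mu$,
\begin{equation}
 G_\mu(x,y)\ge c\,(x_3-\mu)(y_3-\mu).
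 \label{eq:Green}
\end{equation}
Let $\Lambda$ be the set of $\mu$ such that $\br(x^\mu)\ge\br(x)$ whenever
$z>\mu$.  It is closed and contains all large $\mu$.  If $0<\mu\in\Lambda$,
the inequality is strict somewhere, because $\int z\br=0$.  The identity
\[
 V_\br(x)-V_\br(x^\mu)
 =\int_{y_3>\mu}G_\mu(x,y)\big(\br(y^\mu)-\br(y)\big)dy
\]
and \eqref{eq:Green} then show that
\[
 \Theta(x',\mu,t)=\frac{V_\br(x',\mu+t)-V_\br(x',\mu-t)}t,
\]
extended continuously to $t=0$, is positive for all $x'$ and all $t\ge0$.

Let $\mu_0\ge0$ be minimal with $[\mu_0,\infty)\subset\Lambda$, and suppose
$\mu_0>0$.  Choose $R$ with $\Omega\subset B_R$.  By compactness there is
$\mu_1\in(0,\mu_0)$ such that $\Theta>0$ for $\mu\ge\mu_1$, $|x'|\le R$,
and $0\le t\le R$.  By \eqref{eq:equilibrium}, $V_\br$ takes equal values
at the two ends of a maximal vertical segment in $\Omega$.  The midpoint of
each such segment therefore lies below $\mu_1$.  If $x\in\Omega$ and
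$z>\mu\ge\mu_1$, it follows that $x^\mu$ lies on the same segment as $x$.
Hence $q(x^\mu)-q(x)=V_\br(x)-V_\br(x^\mu)>0$.  This gives
$[\mu_1,\infty)\subset\Lambda$, a contradiction.

Thus $[0,\infty)\subset\Lambda$, which is the monotonicity.  Evenness
follows from $0\in\Lambda$ and $\int z\br=0$.  Now $m=-\partial_z\br$ is a
nonzero positive measure on $\{z>0\}$, and there
$\partial_zV_\br=\int G_0(\cdot,y)\,dm(y)$ almost everywhere.  So
\eqref{eq:Green} gives $\partial_zV_\br\ge cz$ on bounded sets.  The upper
bound holds because $V_\br$ is $C^2$ and even.  The same argument applies
to $\br_j$.  This proves (1).

By (1), $\Omega=\{|z|<Z(x')\}$ for some $Z\ge0$, and
$q=\int_{|z|}^Z\partial_zV_\br\,dz\asymp Z^2-z^2$.  The function $Z$ is
continuous where it is positive by the implicit function theorem, and
elsewhere because $Z^2\asymp q(\cdot,0)$.  This proves (2).

A maximum point of $q$ in $\Omega_j$ lies in the plane $z=0$.  At this point
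$2\omega^2-4\pi\br=\Delta\Psi\le\partial_z^2\Psi\le-c$, with $c>0$
independent of $j$.  By uniform continuity of $\br$, each component
contains a ball of a fixed radius, so there are finitely many.  If
$\omega=0$, then (1) holds in every direction.  This proves (3).

The compact set $\bigcup_{k\ne j}\overline\Omega_k$ is invariant under
$z\mapsto tz$ for $|t|\le1$.  Each point of its complement is therefore
joined to infinity by a vertical ray, and the complement is connected.  It
contains $\Omega_j$, and $V_\sigma$ is harmonic in it and decays.  Analytic
continuation gives (4).
\end{proof}

\subsection{The density Hessian}

The following estimate replaces any assumption on the vacuum boundary.  It
is immediate for $\gamma\le2$, when $w$ is bounded.  The general case is
proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:weight}
Restriction is a compact map from $H^1(\R^3)$ to $L^2(\Omega,w\,dx)$.
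\end{lemma}

In particular $w\in L^1$ and $X\subset L^1$.  Approximation by
$(\br_j-\varepsilon)_+$ shows that $\br_j\in W^{1,1}(\R^3)$, and the
components of $\nabla\br_j=\mathbf 1_{\Omega_j}w\nabla\Psi$ belong to $X$.
For $\sigma\in X$, the lemma and the Sobolev inequality give
$|\int\sigma\phi|\le C\|\sigma\|_X\|\nabla\phi\|_{L^2}$.  Hence
$\sigma\mapsto V_\sigma$ is bounded from $X$ to $\dot H^1(\R^3)$, and
$\sigma\mapsto wV_\sigma$ is compact and self-adjoint on $X$.

Write $L_0\sigma=h'(\br)\sigma+V_\sigma$ in $\Omega$, and
$\cC\xi=-\nabla\cdot(\br\xi)$.  For $\xi=b+a\times x+sx$ we have
$\cC\xi=-3s\br-\xi\cdot\nabla\br$ and
$V_{\cC\xi}=-sV_\br-\xi\cdot\nabla V_\br$.  By \eqref{eq:equilibrium},
\begin{equation}
 L_0\cC\xi=-\omega^2x'\cdot\xi-s\big(3P'(\br)+V_\br\big).
 \label{eq:similarity}
\end{equation}

\begin{lemma}\label{lem:odd}
If $\sigma\in X$ is odd in $z$, then $Q_0[\sigma]\ge0$, with equality only
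for $\sigma\in\C\,\partial_z\br$.
\end{lemma}

\begin{proof}
We use the ground-state representation.  The function
$\tau=-\partial_z\br=w\,\partial_zV_\br$ is positive in
$\Omega_+=\Omega\cap\{z>0\}$.  By \eqref{eq:similarity}, $L_0\tau=0$, that
is, $\tau/w=\int_{\Omega_+}G_0(\cdot,y)\tau(y)\,dy$ in $\Omega_+$.  Writing
$\sigma=g\tau$, we obtain
\[
 Q_0[\sigma]=\iint_{\Omega_+\times\Omega_+}
 G_0(x,y)\tau(x)\tau(y)|g(x)-g(y)|^2dx\,dy.
\]
The terms with $|g(x)|^2$ and $|g(y)|^2$ add up to $\|\sigma\|_X^2$, so all
integrals converge absolutely.
\end{proof}

\section{Linearized NSP and its conservation laws}
\label{sec:linear}

\subsection{The generator}
\label{sec:generator}

In the rotating frame the linearized system is
\begin{equation}
 \sigma_t=\cC u,\qquad
 u_t+2\omega e_z\times u+\nabla L_0\sigma=\br^{-1}\nabla\cdot\mathbb T(u),
 \label{eq:linear}
\end{equation}
with zero traction.  Its derivation in \cite[Appendix~A]{CLW} uses no
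symmetry.  Since $e(v_\omega)=0$, the viscosities are simply evaluated at
$\br$.  The dissipation form is
\[
 d[u,v]=\int_\Omega\Big(2\nu_s(\br)\dev e(u):\overline{\dev e(v)}
 +\nu_b(\br)(\nabla\cdot u)\overline{\nabla\cdot v}\Big)dx,
 \qquad d[u]=d[u,u].
\]
We say that $u\in H$ belongs to $\Dom\cC$, with $\cC u=\sigma\in X$, if
\begin{equation}
 \int_{\Omega_j}\sigma\phi\,dx=\int_{\Omega_j}\br\,u\cdot\nabla\phi\,dx
 \quad\hbox{for all }j\hbox{ and all }\phi\in H^1_{\rm loc}(\R^3).
 \label{eq:C}
\end{equation}
This says that $\sigma=-\nabla\cdot(\br u)$ and that no mass crosses the
surface.  By Lemma~\ref{lem:weight}, $\cC$ is closed.  Let
\[
 \cV=\{u\in\Dom\cC:e(u)\in L^2_{\rm loc}(\Omega),\ d[u]<\infty\},\qquad
 \|u\|_\cV^2=\|u\|_H^2+d[u]+\|\cC u\|_X^2.
\]
This norm controls $u$, $\dev e(u)$, and $\nabla\cdot u$ in
$L^2_{\rm loc}(\Omega)$, so $\cV$ is a Hilbert space.  It contains every
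field that agrees on each component with a field in $C^1(\R^3)$.  In
particular it is dense in $H$.

On $\sH=X\times H$ define $\cB(\eta,u)=(\cC u,f)$ whenever $u\in\cV$ and
$f\in H$ satisfies
\begin{equation}
 (f,v)_H=-d[u,v]-(2\omega e_z\times u,v)_H-(\eta,\cC v)_X
 \quad\hbox{for all }v\in\cV.
 \label{eq:B}
\end{equation}
Set
\[
 \cL(\sigma,u)=(wL_0\sigma,u)=(\sigma+wV_\sigma,u),\qquad \ANSP=\cB\cL.
\]
This is the weak form of \eqref{eq:linear}, in which zero traction is the
natural boundary condition.  For $y=(\sigma,u)$ we have
$[y,y]=Q_0[\sigma]+\|u\|_H^2$.

\begin{remark}\label{rem:Korn}
Suppose that the components are Lipschitz and $\nu_s,\nu_b$ have positive
lower bounds.  Korn's inequality gives $\cV\subset H^1(\Omega)$ and
$\|u\|_{H^1}^2\le C(d[u]+\|u\|_H^2)$.  Conversely,
$h'(\br)|\cC u|^2\le2\br P'(\br)|\nabla\cdot u|^2+2w|\nabla\Psi|^2|u|^2$.
Extension from each component and Lemma~\ref{lem:weight} then give
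$\|\cC u\|_X\le C\|u\|_{H^1}$.  Thus $\cV=H^1(\Omega)$.  Under the
hypotheses of \cite{CLW}, their generator is therefore the restriction of
ours to axisymmetric states.
\end{remark}

\begin{lemma}\label{lem:generation}
The operator $\cB$ generates a contraction semigroup, and {\rm(A1)} holds.
If $(w\phi,\xi)\in\sZ$, then $d[\xi]=0$ and
\begin{equation}
 \cL\cB(w\phi,\xi)
 =\big(wL_0\cC\xi,\ -\nabla\phi-2\omega e_z\times\xi\big)
 \quad\hbox{in }\mathcal D'(\Omega).
 \label{eq:LB}
\end{equation}
Conversely, $(w\phi,\xi)\in\sZ$ if, on each component, $\xi$ is a rigid
motion and $\phi$ agrees with a function in $H^1_{\rm loc}(\R^3)$.
\end{lemma}

\begin{proof}
Taking $v=u$ in \eqref{eq:B} gives $\Ree(\cB(\eta,u),(\eta,u))=-d[u]$.  The
equation $(I-\cB)(\eta,u)=(\eta_0,u_0)$ is equivalent to
$\eta=\eta_0+\cC u$ and
\[
 (u,v)_\cV+(2\omega e_z\times u,v)_H=(u_0,v)_H-(\eta_0,\cC v)_X,
 \qquad v\in\cV.
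\]
The Lax--Milgram theorem solves it, so $\cB$ is maximal dissipative.
Formula \eqref{eq:LB} follows by taking $v=\psi/\br$ with
$\psi\in C_c^\infty(\Omega)$ in \eqref{eq:B}.  For the converse,
\eqref{eq:C} gives $(w\phi,\cC v)_X=(\nabla\phi,v)_H$, so \eqref{eq:B}
holds with $f=-\nabla\phi-2\omega e_z\times\xi$.  In particular
$(\cL-I)(\sigma,u)=(wV_\sigma,0)\in\sZ$, which proves (A1).
\end{proof}

\subsection{Conservation laws}

Let $\cR$ be the span of the rigid motions $b+a\times x$, $a,b\in\C^3$, and
of the fields $\xi_B=\mathbf 1_B\,e_z\times x$, where $B$ is a block.  For
$\xi\in\cR$ put $k_\xi=(w\,v_\omega\cdot\xi,\xi)$.  Define
\[
 \sK=\Big\{k_\xi+\Big(w\,p\cdot x+w\sum_jt_j\mathbf 1_{\Omega_j},\,0\Big):
 \xi\in\cR,\ p\in\C^3,\ t_j\in\C\Big\}\subset\sZ.
\]
The inner product with $k_\xi$ is the first variation of
$\int\rho v\cdot\overline\xi\,dx$.  Hence $\sK^\perp$ is the space of
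Theorem~\ref{thm:dynamics}:
\begin{equation}
 \sY=\Big\{(\sigma,u)\in X_{00}\times H:
 (u,\xi)_H=-\int\sigma\,v_\omega\cdot\overline\xi\,dx
 \ \hbox{ for all }\xi\in\cR\Big\}.
 \label{eq:Y}
\end{equation}

\begin{lemma}\label{lem:A2}
The space $\sK$ satisfies {\rm(A2)}.
\end{lemma}

\begin{proof}
For $\xi=b+a\times x$ we have
$\nabla(v_\omega\cdot\xi)=-\omega e_z\times\xi-a\times v_\omega$.  Put
\[
 \tilde\xi=-\omega e_z\times\xi+a\times v_\omega
 =-\omega e_z\times b-\omega(e_z\times a)\times x.
\]
Then $v_\omega\cdot\tilde\xi=-\omega^2x'\cdot\xi$, so \eqref{eq:similarity}
and \eqref{eq:LB} give $\cL\cB k_\xi=k_{\tilde\xi}$.  If $\br$ is
axisymmetric, then $\cC\xi_B=0$ and $\cL\cB k_{\xi_B}=0$.  Finally,
$\cL\cB(w\mathbf 1_{\Omega_j},0)=0$ and
\[
 \cL\cB(w\,p\cdot x,0)=(0,-p)
 =k_{-p}+\big(w\,(-\omega e_z\times p)\cdot x,\,0\big).
\]
So $\sK$ is invariant, and the eigenvalues of $S$ lie in
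$\{0,\pm i\omega\}$.
\end{proof}

\subsection{Completeness of the conservation laws}

We need two rigidity statements.  The first concerns dilations of one
component.  Put $F=3P'(\br)-h(\br)$.

\begin{lemma}\label{lem:dilation}
Let $\omega\ne0$.  If $F$ is smooth in $\Omega_j$ and $\Delta F$ is
constant there, then $F=0$ in $\Omega_j$.
\end{lemma}

\begin{proof}
The function $F$ is continuous on $\overline\Omega_j$ and vanishes on the
boundary.  By the maximum principle it suffices to exclude
$\Delta F=C\ne0$.

Write $F=\chi(q)$ and $q_*=\max_{\Omega_j}q$.  On the vertical segment
above a maximum point, $q$ is a $C^2$ diffeomorphism onto $(0,q_*)$.  Hence
$\chi\in C^2((0,q_*))$, and
\[
 \chi''(q)|\nabla q|^2+\chi'(q)\big(2\omega^2-4\pi h^{-1}(q)\big)=C
 \quad\hbox{in }\Omega_j\cap\{q<q_*\}.
\]
Since $h^{-1}$ is not constant and $C\ne0$, there is $t\in(0,q_*)$ with
$\chi''(t)\ne0$.  Then $|\nabla q|$ is constant on $\Omega_j\cap\{q=t\}$,
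and it is nonzero because this set meets the vertical segment.  A component
$D$ of $\Omega_j\cap\{q>t\}$ is therefore a bounded $C^2$ domain.  On
$\partial D$ both $F$ and its normal derivative are constant.

Serrin's theorem \cite{Serrin} states that a function in $C^2(\overline D)$
with nonzero constant Laplacian, constant boundary values, and constant
normal derivative is a radial quadratic.  Thus $F=C_0+C|x-x_0|^2/6$ in $D$,
and in $\Omega_j$ by analyticity.  As $F=0$ on $\partial\Omega_j$, the set
$\Omega_j$ is a ball centered at $x_0$.  Off the plane $z=0$ we have
$\nabla F=\chi'(q)\nabla q$, so $q$ and $\br_j$ are radial about $x_0$.

It follows that
$\frac12\omega^2r^2-V_{\br-\br_j}=q+V_{\br_j}+c_j$ is radial in this ball.
Its Laplacian is $2\omega^2$, so it equals $\omega^2|x-x_0|^2/3$ plus a
constant.  Then $V_{\br-\br_j}$ is a nonzero polynomial on $\Omega_j$,
contrary to Lemma~\ref{lem:geometry}(4).
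\end{proof}

The second statement says that a symmetry of the exterior field is a
symmetry of the star.

\begin{lemma}\label{lem:exterior}
Let $\omega\ne0$, and let $\zeta=b+a\times x$ be a nonzero rigid motion
with $V_{\cC\zeta}=0$ outside $\overline\Omega$.  Then $\zeta$ is a
multiple of $e_z\times x$, and $\br$ is axisymmetric.
\end{lemma}

\begin{proof}
Since $V_{\cC\zeta}$ has compact support, $\cC\zeta$ annihilates every
harmonic polynomial.  In particular $0=\int x\,\cC\zeta=b\int\br$, so
$b=0$.  By \eqref{eq:similarity},
\[
 L_0\cC\zeta=\omega^2z(a_1x_2-a_2x_1).
\]
This polynomial is harmonic, so $Q_0[\cC\zeta]=0$.  Put
$\sigma=\cC((a_1,a_2,0)\times x)$.  As $L_0\cC(e_z\times x)=0$, we have
$Q_0[\sigma]=0$ and $L_0\sigma=L_0\cC\zeta$.  But $\sigma$ is odd in $z$,
so Lemma~\ref{lem:odd} gives $L_0\sigma=0$.  Hence $a_1=a_2=0$.

Now let $\varphi=(e_z\times x)\cdot\nabla V_\br\in C^1(\R^3)$.  It vanishes
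outside $\overline\Omega$ and satisfies
$\Delta\varphi=4\pi(e_z\times x)\cdot\nabla\br=-4\pi w\varphi$.  By the
unique continuation Lemma~\ref{lem:UCP}, $\varphi=0$.  Thus $V_\br$ and
$\br$ are axisymmetric.
\end{proof}

\begin{proposition}\label{prop:complete}
The space $\sK$ satisfies {\rm(A3)}.
\end{proposition}

\begin{proof}
Let $\ell=(w\phi,\xi)\in\sZ$ and $(\cL\cB-\lambda)\ell\in\sK$.  By
\eqref{eq:LB} there is $\xi_*\in\cR$ such that, on each component,
\begin{align}
 L_0\cC\xi&=\lambda\phi+v_\omega\cdot\xi_*+\hbox{affine function},
 \label{eq:E1}\\
 -\nabla\phi&=2\omega e_z\times\xi+\lambda\xi+\xi_*.
 \label{eq:E2}
\end{align}
By Lemma~\ref{lem:A2}, the hypothesis persists when an element of $\sK$ is
subtracted from $\ell$.

It suffices to prove $\xi\in\cR$.  Indeed, after subtracting $k_\xi$ we
then have $\xi=0$ and $\nabla\phi=-\xi_*$.  A curl-free element of $\cR$ is
a constant vector, the same on all components.  So $\ell\in\sK$.

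If $\omega=0$, then $\nu_b>0$ and $\Omega$ is connected, so $d[\xi]=0$
gives $\xi\in\cR$.  Assume from now on that $\omega\ne0$.

\emph{Step 1: no quadratic part.}
Since $\dev e(\xi)=0$, the field $\xi$ is a conformal Killing field on each
component (see, for example, \cite{Dain}).  That is,
\[
 \xi=\zeta_j+s_jx+2(p_j\cdot x)x-|x|^2p_j\quad\hbox{on }\Omega_j,
\]
with $\zeta_j$ rigid, $s_j\in\C$, and $p_j\in\C^3$.  The curl of
\eqref{eq:E2} shows that
$2\omega(e_z\nabla\cdot\xi-\partial_z\xi)+\lambda\nabla\times\xi$ is
constant on $\Omega_j$.  Its linear part therefore vanishes.  The linear
part of $\nabla\times\xi$ is $4p_j\times x$, so the scalar product with $x$
gives
\[
 3z\,(p_j\cdot x)=(p_j\cdot e_z)|x|^2\quad\hbox{for all }x.
\]
Taking $z=0$ gives $p_j\cdot e_z=0$, and then $p_j=0$.

\emph{Step 2: no dilation.}
Fix $j$, regard $\zeta_j+s_jx$ as a field on $\R^3$, and put
\[
 U_j=V_{\cC(\xi-\zeta_j-s_jx)}.
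\]
The source of $U_j$ vanishes on $\Omega_j$.  We apply
\eqref{eq:E1}--\eqref{eq:E2} to $\ell-k_{\zeta_j}$, keeping the letters
$\phi$ and $\xi_*$.  Its velocity on $\Omega_j$ is $s_jx$.  By
\eqref{eq:E2}, the rigid field $\xi_*+2s_jv_\omega$ is a gradient on
$\Omega_j$, hence constant.  Modulo affine functions on $\Omega_j$ we thus
have
\[
 \phi=-\tfrac12\lambda s_j|x|^2,\qquad
 v_\omega\cdot\xi_*=-2s_j\omega^2r^2,\qquad
 L_0\cC(\xi-\zeta_j)=U_j-s_j\big(F+\tfrac32\omega^2r^2\big).
\]
The last identity follows from \eqref{eq:similarity} and
\eqref{eq:equilibrium}.  Equation \eqref{eq:E1} becomes
\begin{equation}
 U_j=s_j\big(F-\tfrac12\omega^2r^2-\tfrac12\lambda^2|x|^2\big)
 +\hbox{affine function}\quad\hbox{on }\Omega_j.
 \label{eq:Uj}
\end{equation}
The function $U_j$ is harmonic in $\Omega_j$.  If $s_j\ne0$,
Lemma~\ref{lem:dilation} therefore gives $F=0$ there.  In either case the
right side of \eqref{eq:Uj} is a polynomial.  By
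Lemma~\ref{lem:geometry}(4) this polynomial vanishes, and $U_j=0$ outside
$\overline\Omega$.  Since $\omega^2r^2+\lambda^2|x|^2\not\equiv0$, we
conclude that $s_j=0$.

\emph{Step 3: no relative motion.}
We now have $V_{\cC(\zeta_j-\zeta_1)}=U_1-U_j=0$ outside $\overline\Omega$
for every $j$.  By Lemma~\ref{lem:exterior}, either all $\zeta_j$ coincide,
or $\br$ is axisymmetric and they differ by multiples of $e_z\times x$.  In
both cases $\xi\in\cR$.
\end{proof}

\section{The viscous instability index}
\label{sec:index}

\subsection{Proof of the index theorem}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Section~\ref{sec:linear}, Theorem~\ref{thm:KTC} applies.  It gives the
finiteness of the unstable spectrum, the polynomial bound, and
$N_+(\ANSP)=n^-(\cL|_\sY)$.

For $y=(\sigma,u)\in\sY$ write $u=u_\sigma+u_\perp$, with $u_\sigma\in\cR$
and $u_\perp\perp\cR$ in $H$.  By \eqref{eq:Y}, $u_\sigma$ is determined by
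$\sigma$ and $u_\perp$ is arbitrary.  Moreover
\[
 [y,y]=\widetilde Q[\sigma]+\|u_\perp\|_H^2,\qquad
 \widetilde Q[\sigma]=Q_0[\sigma]+\|u_\sigma\|_H^2.
\]
Each block is symmetric in $z$ and has its center of mass at the origin.
So $\cR$ is the orthogonal sum of the translations, the tilts $a\times x$
with $a\perp e_z$, and the lines $\C\xi_B$.  We compute the three parts of
$u_\sigma$ from \eqref{eq:Y}.  The translational part vanishes, since
$v_\omega\cdot b$ is linear and $\sigma\in X_{00}$.  The part along $\xi_B$
has squared norm $\omega^2I_B^{-1}|\int_Br^2\sigma|^2$.  The tilt depends
only on the odd part of $\sigma$, since
$v_\omega\cdot(a\times x)=-\omega z\,a\cdot x$.

Consequently the even and odd parts of $X_{00}$ are orthogonal for both
$\widetilde Q$ and $Q_J$, and the two forms agree on the even part.  On the
odd part both are positive definite by Lemma~\ref{lem:odd}, because
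$\partial_z\br\notin X_{00}$.  Hence
\begin{equation}
 n^-(\cL|_\sY)=n^-(Q_J|_{X_{00}}),\qquad
 \dim\sN=\dim\Ker(Q_J|_{X_{00}}).
 \label{eq:reduction}
\end{equation}

Let $M=\int\br$.  For $b\in\C^3$ we have $\cC b\in X_0$ and
$\int x\,\cC b=Mb$.  Thus $X_0=X_{00}\oplus\{\cC b:b\in\C^3\}$.  Also
$L_0\cC b=-\omega^2x'\cdot b$ and $\int_Br^2\cC b=0$.  The splitting is
therefore $Q_J$-orthogonal, and
\begin{equation}
 Q_J[\cC b]=-\omega^2M\big(|b_1|^2+|b_2|^2\big).
 \label{eq:translation}
\end{equation}
This completes the proof of \eqref{eq:index}.

Reflection in the plane $z=0$ commutes with $\ANSP$, so $E^u$ splits into
symmetric and antisymmetric states.  The energy is negative definite on
$E^u$, and it is nonnegative on antisymmetric states by
Lemma~\ref{lem:odd}.  The antisymmetric part is therefore zero.
\end{proof}

For axisymmetric $\br$, let $X^{(m)}$ consist of the functions
$g(r,z)e^{im\theta}$ in $X$, and put $n_m=n^-(Q_0|_{X^{(m)}})=n_{-m}$.

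\begin{corollary}\label{cor:sectors}
For an axisymmetric equilibrium, the number of unstable eigenvalues with
wave number $m$ is $n^-(Q_J|_{X_0\cap X^{(0)}})$ if $m=0$.  It is $n_1-1$
if $m=\pm1$ and $\omega\ne0$, and it is $n_m$ in all other cases.
\end{corollary}

\begin{proof}
Rotations about the axis commute with $\ANSP$ and $\cL$ and preserve $\sY$.
The part of $E^u$ with wave number $m$ is a negative subspace of the
corresponding part of $\sY$.  The dimensions add up to $n^-(\cL|_\sY)$, so
each of these negative subspaces is maximal.  The reductions
\eqref{eq:reduction} and \eqref{eq:translation} respect wave numbers.  For
$m\ne0$ one has $X^{(m)}\subset X_0$, and $Q_J=Q_0$ on $X^{(m)}$.
\end{proof}

\subsection{The center-stable dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
The splitting and \eqref{eq:bounded} follow from Theorem~\ref{thm:KTC} and
\eqref{eq:reduction}.  For the decay we use the theorem of Arendt--Batty
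and Lyubich--V\~u \cite{AB,LV}.  It states that a bounded semigroup on a
reflexive space tends strongly to zero if its generator has countable
spectrum on $i\R$ and no eigenvalue there.  By Theorem~\ref{thm:KTC}(2), it
suffices to show that the generator on $E^{cs}/\sN$ has no spectrum in
$i\R\setminus\{0\}$.

Such a point $\lambda$ would lie on the boundary of the spectrum, and would
thus be an approximate eigenvalue.  There would be unit vectors
$y_n=(\sigma_n,u_n)\in E^{cs}\cap\Dom\ANSP$ orthogonal to $\sN$, and
vectors $r_n\in\sN$, with
\begin{equation}
 (\ANSP-\lambda)y_n-r_n\longrightarrow0.
 \label{eq:approx}
\end{equation}
As $[r_n,y_n]=0$, this gives $d[u_n]=-\Ree[\ANSP y_n,y_n]\to0$.  By
Remark~\ref{rem:Korn} and Rellich's theorem, a subsequence of $u_n$
converges in $H$, and then in $H^1$.  So $\cC u_n$ converges in $X$.  By
the first component of \eqref{eq:approx}, the density parts of $r_n$ are
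bounded.  They lie in a finite-dimensional space, so we may assume that
they converge.  Since $\lambda\ne0$, $\sigma_n$ converges as well.  The
limit of $y_n$ gives an eigenvector in $E^{cs}/\sN$ with imaginary
eigenvalue, a contradiction.
\end{proof}

\section{Multiple bodies and the bar mode}
\label{sec:criteria}

\subsection{Relative translations}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}(1)]
We may assume $N\ge2$, so that $\omega\ne0$.  Let $\xi=b_j$ on $\Omega_j$,
with constant horizontal vectors $b_j\in\C^3$.  By \eqref{eq:similarity},
\[
 L_0\cC\xi=-\omega^2x'\cdot b_j
 +\sum_{k\ne j}(b_j-b_k)\cdot\nabla V_{\br_k}\quad\hbox{on }\Omega_j.
\]
For $j\ne k$ put
$\mathsf T_{jk}=\int\br_jD^2V_{\br_k}
=-\int\nabla\br_j\otimes V_{\nabla\br_k}$.  This matrix is real,
symmetric, and trace-free, and $\mathsf T_{kj}=\mathsf T_{jk}$.  By
\eqref{eq:C},
\[
 Q_0[\cC\xi]=-\omega^2\sum_jM_j|b_j|^2
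 +\sum_{j<k}\overline{(b_j-b_k)}\cdot\mathsf T_{jk}(b_j-b_k),
 \qquad M_j=\int\br_j.
\]
The vertical entry of $\mathsf T_{jk}$ is
$t_{jk}=-\int\partial_z\br_j\,\partial_zV_{\br_k}$, which is positive by
Lemma~\ref{lem:geometry}(1).  Take $b_j=\beta_j(e_1+ie_2)$.  Since the
trace vanishes,
\[
 Q_0[\cC\xi]=-2\omega^2\sum_jM_j|\beta_j|^2
 -\sum_{j<k}t_{jk}|\beta_j-\beta_k|^2,
\]
and this is negative definite in $\beta\in\C^N$.  The condition
$\sum M_j\beta_j=0$ places $\cC\xi$ in $X_{00}$.

If there is one block, the further condition $\int r^2\cC\xi=0$ makes
$Q_J=Q_0$.  This leaves a negative subspace of dimension at least $N-2$.
If $\br$ is axisymmetric, then $\cC\xi\in X^{(1)}$.  So $n_1\ge N$, and
Corollary~\ref{cor:sectors} gives $N_+(\ANSP)\ge2(N-1)$.
\end{proof}

\subsection{A universal bound on \texorpdfstring{$T/|W|$}{T/|W|}}

We test $Q_0$ on the linear displacement of the tensor virial method
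\cite{Chandrasekhar,OB}.  Vertical monotonicity of the density then removes
the dependence on the shape of the star.

\begin{proof}[Proof of Theorem~\ref{thm:criteria}(2)]
Let $A(x)=\int\br(x+y)\br(y)\,dy$ and $\Gamma=-1/|x|$.  Put
\[
 m_k=\int A(x)\,\frac{r^{2k}}{|x|^{2k+1}}\,dx,\qquad k=0,1,2,
\]
so that $m_0=2|W|$.  Let $\xi$ be a linear field, and let $K$ be an even
kernel, smooth away from the origin and homogeneous of degree $-1$.
Symmetrization gives
\begin{equation}
 \int\br\,\xi\cdot\nabla(K*\br)\,dx=\frac12\int A\;\xi\cdot\nabla K\,dx.
 \label{eq:symmetrize}
\end{equation}
The field $\xi=(x_1,x_2,-2z)$ is divergence-free, so
$\int\br\,\xi\cdot\nabla\Psi=\int\xi\cdot\nabla P(\br)=0$.  With $K=\Gamma$
this yields
\begin{equation}
 \omega^2I=\tfrac32m_1-m_0,\qquad
 \frac T{|W|}=\frac{3m_1}{2m_0}-1.
 \label{eq:virial}
\end{equation}

Now take $\xi=(x_1,-x_2,0)$ and
$\sigma=\cC\xi=-r\partial_r\br\cos2\theta$.  Then
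\[
 L_0\sigma=-\xi\cdot\nabla\Psi+V_\sigma
 =-\omega^2(x_1^2-x_2^2)+(\xi\cdot\nabla\Gamma)*\br.
\]
The function $(\xi\cdot\nabla)^2\Gamma=2r^2|x|^{-3}-3(x_1^2-x_2^2)^2|x|^{-5}$
has azimuthal average $2r^2|x|^{-3}-\frac32r^4|x|^{-5}$.  By \eqref{eq:C},
\eqref{eq:symmetrize}, and \eqref{eq:virial},
\begin{equation}
 Q_0[\sigma]=-2\omega^2I+m_1-\tfrac34m_2=2m_0-2m_1-\tfrac34m_2.
 \label{eq:bar}
\end{equation}

A convolution of symmetric decreasing functions on $\R$ is symmetric
decreasing.  By Lemma~\ref{lem:geometry}, $A=A(r,z)$ is therefore even in
$z$ and nonincreasing in $|z|$.  The substitution $z=r\sinh s$ gives
\[
 m_k=\int_0^\infty\frac{g(s)}{\cosh^{2k}s}\,ds,\qquad
 g(s)=4\pi\int_0^\infty A(r,r\sinh s)\,r\,dr.
\]
The function $g$ is continuous and decreases to zero.  With the positive
measure $d\nu=-dg$,
\[
 m_0=\int s\,d\nu,\qquad m_1=\int\tanh s\,d\nu,\qquad
 m_2=\int\big(\tanh s-\tfrac13\tanh^3s\big)d\nu.
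\]
Let $p$ be the mean of $\tanh^2s$ for the probability measure
$m_1^{-1}\tanh s\,d\nu$, and let $a=m_0/m_1$.  We have
$s/\tanh s=\psi(\tanh^2s)$, where $\psi(t)=\sum_{n\ge0}t^n/(2n+1)$ is
convex and increasing.  Jensen's inequality and \eqref{eq:bar} give
\[
 a\ge\psi(p),\qquad 4Q_0[\sigma]=m_1(8a-11+p).
\]
If $T/|W|\ge0.151$, then $a\le1.5/1.151<1.30325$ by \eqref{eq:virial}.
Suppose $Q_0[\sigma]\ge0$.  Then $p\ge11-8a>0.574$, and the first seven
terms of the series give $a\ge\psi(0.574)>1.304$.  This is a contradiction.
Hence $Q_0[\sigma]<0$ and $n_2\ge1$, and Corollary~\ref{cor:sectors}
applies.
\end{proof}

\section{Turning points on fixed-\texorpdfstring{$J$}{J} branches}
\label{sec:turning}

\begin{proof}[Proof of Theorem~\ref{thm:turning}(1)]
By Theorem~\ref{thm:criteria}(2) we may assume $T/|W|<1/4$.  Let
$g=x\cdot\nabla\br\in X$.  Then $V_g=x\cdot\nabla V_\br-2V_\br$, so
$L_0g=\omega^2r^2-2V_\br$.  Integration by parts and
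$\int\br\,x\cdot\nabla V_\br=-W$ give $\int r^2g=-5I$ and
$\int V_\br\,g=-5W$.  Therefore
\[
 Q_J[g]=-5\omega^2I+10W+25\omega^2I=10\big(4T-|W|\big)<0.
\]
Eliminating $\dot\omega$ from \eqref{eq:tangent} gives
$Q_J[f,\eta]=-\dot c\int\overline\eta$ for all $\eta\in X$.  Thus $f$ is
$Q_J$-orthogonal to $X_0$, and $Q_J[f]=-\dot c\dot M\ge0$.  As
$\dot M\ne0$, we can write $g=\sigma+tf$ with $t\in\R$ and
$\sigma\in X_0\cap X^{(0)}$.  Then $Q_J[\sigma]=Q_J[g]-t^2Q_J[f]<0$.
Corollary~\ref{cor:sectors} gives a growing mode.
\end{proof}

For the second statement we recall the setting of
\cite[Theorem~1.2]{CLW}.  The pressure is $C^4$ on $(0,\infty)$, and
$P(s)=K_0s^\gamma+O(s^{\gamma+a_0})$ near zero, together with three
derivatives, where $4/3<\gamma<2$ and $K_0,a_0>0$.  The first critical
point $\mu_*$ of the spherical mass $M_0(\mu)$ is a nondegenerate maximum.
The compact interval $I_\mu$ contains $\mu_*$ in its interior and no other
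critical point.  It lies below the first critical point of the
mass--radius ratio.  For small $|\kappa|$, the following facts are proved
in \cite[Theorems~1.1--1.2, Propositions~5.3 and 5.5]{CLW}.
\begin{enumerate}
\item[(a)] The connected axisymmetric equilibria $\rho_{\mu,\kappa}$ are
supported in a fixed ball $D$.  They depend continuously on $(\mu,\kappa)$
in $C(\overline D)$, and $\rho_{\mu,0}$ is nonrotating.
\item[(b)] The index $n^-(Q_J|_{X_0\cap X^{(0)}})$ is zero if
$\partial_\mu M_\kappa\ge0$, and one otherwise.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:turning}(2)]
Let $\kappa=0$ first.  The star is spherical, so Lemma~\ref{lem:odd} also
holds for the plane $x_2=0$.  For $m\ne0$ we have
$Q_0[ge^{im\theta}]=2Q_0[g\sin m\theta]$, and $g\sin m\theta$ is odd in
$x_2$.  Hence $Q_0\ge0$ on $\bigoplus_{m\ne0}X^{(m)}$, with kernel spanned
by $\partial_1\br$ and $\partial_2\br$.  This settles the nonaxisymmetric
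count for $\kappa=0$.

Under $\sigma\mapsto w^{-1/2}\sigma$, the form $Q_0$ corresponds to the
operator $I-\mathsf G_{\mu,\kappa}$ on $L^2(D)$, where
$\mathsf G_{\mu,\kappa}$ has kernel $\sqrt{w(x)w(y)}/|x-y|$.  Functions
supported outside the star contribute only the eigenvalue one.  As
$\gamma<2$, the function $1/h'$ extends continuously by zero at the vacuum.
By (a), $\mathsf G_{\mu,\kappa}$ is then continuous in the Hilbert--Schmidt
norm.

Restrict this operator to functions with zero azimuthal average.  Its third
min--max value is positive at $\kappa=0$.  By compactness of $I_\mu$, it
stays positive for small $|\kappa|$.  Therefore $2\sum_{m\ge1}n_m\le2$.
For $\kappa\ne0$, \eqref{eq:translation} gives $n_1\ge1$.  So $n_1=1$, and
$n_m=0$ for $m\ge2$.  Corollary~\ref{cor:sectors} and (b) finish the proof.
\end{proof}

\appendix

\section{Estimates at the vacuum boundary}
\label{app}

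\subsection{The weighted embedding}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Fix $0<\beta<\min\{\alpha,\frac12\}$.  We prove
\begin{equation}
 \int_\Omega q^{\beta-1}|\phi|^2dx\le C\|\phi\|_{H^1(\R^3)}^2,
 \qquad\phi\in C_c^\infty(\R^3).
 \label{eq:weighted}
\end{equation}
This suffices.  On $\{q<\varepsilon\}$ one has
$w\le C\varepsilon^{\alpha-\beta}q^{\beta-1}$, and on $\{q\ge\varepsilon\}$
the weight is bounded and Rellich's theorem applies.

Let $\phi^*(x')=\sup_z|\phi(x',z)|$.  For $2\le s<\infty$ we have
$(\phi^*)^s\le s\int|\phi|^{s-1}|\partial_z\phi|\,dz$.  The embedding
$H^1(\R^2)\subset L^{2s-2}(\R^2)$ then gives
\begin{equation}
 \|\phi^*(\cdot,x_2)\|_{L^s(\R)}
 \le C_s\|\phi(\cdot,x_2,\cdot)\|_{H^1(\R^2)}.
 \label{eq:maximal}
\end{equation}
Fix $j$, let $O=\Omega_j\cap\{z=0\}$, and let
$f=\Psi(\cdot,0)-c_j\in C^2(\R^2)$.  By Lemma~\ref{lem:geometry}(2),
\[
 \int_{-Z}^Zq^{\beta-1}dz\le CZ^{2\beta-1}\le Cf^{\beta-1/2}
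 \quad\hbox{on }O.
\]
It remains to bound $\int_O|f|^{\beta-1/2}(\phi^*)^2dx'$.  On compact
subsets of $O$ this follows from \eqref{eq:maximal} with $s=2$.

At a point of $\partial O$ the density vanishes, so
$\partial_1^2f+\partial_2^2f=2\omega^2+\partial_z^2V_\br>0$ by
Lemma~\ref{lem:geometry}(1).  After exchanging $x_1$ and $x_2$ if
necessary, $\partial_1^2f\ge c>0$ on a square around this point.  Consider
a segment of the square with $x_2$ fixed.  The set where
$|\partial_1f|\le\sqrt t$ has length at most $2\sqrt t/c$.  On each of the
at most two remaining intervals, the set $\{|f|\le t\}$ has length at most
$2\sqrt t$.  So $|\{|f|\le t\}|\le C\sqrt t$.  Hence $|f|^{\beta-1/2}$ is
bounded in $L^p(dx_1)$, uniformly in $x_2$, for $1<p<1/(1-2\beta)$.  Apply
H\"older's inequality and \eqref{eq:maximal} with $s=2p/(p-1)$, and
integrate in $x_2$.  A finite cover of $\partial O$ proves
\eqref{eq:weighted}.
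\end{proof}

\subsection{Unique continuation from the exterior}

\begin{lemma}\label{lem:UCP}
Let $\varphi\in C^1(\R^3)$ vanish outside $\overline\Omega$ and satisfy
$\Delta\varphi=-4\pi w\varphi$ in $\mathcal D'(\R^3)$.  Then $\varphi=0$.
\end{lemma}

\begin{proof}
We use a standard Carleman inequality.  Let $\psi\in H^2(\R^3)$ have
compact support, let $t>0$, and put $g=e^{tz^2/2}\psi$.  Then
$e^{tz^2/2}\Delta\psi=(S_1+S_2)g$, where $S_1=\Delta+t^2z^2$ is symmetric
and $S_2=-t(2z\partial_z+1)$ is antisymmetric.  Since
$S_1S_2-S_2S_1=-4t\partial_z^2+4t^3z^2$,
\begin{equation}
 4t\|\partial_zg\|_{L^2}^2\le\|e^{tz^2/2}\Delta\psi\|_{L^2}^2.
 \label{eq:Carleman}
\end{equation}

Fix $\delta>0$.  By Lemma~\ref{lem:geometry}(2), $\varphi=0$ for
$z\ge Z(x')$, and
\[
 w\le C/q\le C_\delta/(Z-z)\quad\hbox{on }\Omega\cap\{z\ge\delta\}.
\]
In particular $w\varphi$ is bounded there.  Choose a smooth $\chi(z)$ that
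vanishes for $z\le\delta$ and equals one for $z\ge2\delta$.  Then
$\psi=\chi\varphi$ has compact support and bounded Laplacian, so
$\psi\in H^2$.  Hardy's inequality on vertical lines gives
$\|wg\|_{L^2}\le C_\delta\|\partial_zg\|_{L^2}$.  The terms of $\Delta\psi$
with derivatives of $\chi$ are supported in $\delta\le z\le2\delta$.  Hence
\eqref{eq:Carleman} yields
\[
 4t\|\partial_zg\|_{L^2}^2
 \le C_\delta\|\partial_zg\|_{L^2}^2+C_\delta e^{4t\delta^2}.
\]
For large $t$ it follows that
$\|g\|_{L^2}^2\le C\|\partial_zg\|_{L^2}^2\le C_\delta e^{4t\delta^2}$.
Letting $t\to\infty$ gives $\varphi=0$ for $z>2\delta$.  As $\delta$ is
arbitrary, $\varphi=0$ for $z\ge0$.  The same argument applies for $z\le0$.
\end{proof}

\end{document}
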